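\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{MainThm}}
\newtheorem*{thminc}{Theorem \ref{ThmIncomplete}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gs}{{}_G\mathit{set}}
\newcommand{\Ws}{{}_W\mathit{set}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
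\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}

\begin{document}

\title[The generalized Dress construction]{Flatness and finite generation of the generalized Dress construction for a Tambara functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, Nakaoka attached to a Tambara functor $T$ and a semi-Mackey functor $M$ a Tambara functor $T[M]$. It plays the role of a monoid ring, and it is a Dress construction when $M$ comes from a finite $G$-monoid.

In this article we determine, for all $G$, $T$ and $M$, when $T[M]$ coincides with the Dress construction of its underlying monoid, when it is flat over $T$, and when it is levelwise finitely generated or module-Noetherian. Flatness is equivalent to projectivity, and to a descent condition on $M$ along the pairs of subgroups at which $T$ ramifies.

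As applications, we prove a Hilbert basis theorem for Tambara functors over every finite group, and we complete the classification of flat and of free polynomial incomplete Tambara functors, which Hill, Mehrle and Quigley obtained for solvable groups. Their answer does not remain valid for non-solvable groups.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Given a finite group $G$, commutative monoids, abelian groups and commutative rings have equivariant counterparts, namely semi-Mackey functors, Mackey functors and Tambara functors. In \cite{N}, Nakaoka supplied the counterpart of the monoid ring. His main theorem (Fact \ref{FactN} below) produces a Tambara functor $T[M]$ from a Tambara functor $T$ and a semi-Mackey functor $M$, and characterizes it by an adjunction. It also identifies $T[M]$ in one case: if $M=\PP_Q$ is the fixed point functor of a finite $G$-monoid $Q$, then $T[M]$ is the Dress construction $T_Q$ of Oda and Yoshida \cite{OY}. In that case $T[M]$ is a free $T$-module of finite type.

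An ordinary monoid ring $R[Q]$ is always free over $R$, and it is Noetherian if $R$ is Noetherian and $Q$ is finitely generated. The equivariant forms of these statements have been studied mainly for polynomial Tambara functors. Hill, Mehrle and Quigley \cite{HMQ} showed that the first one usually fails. For solvable $G$, they classified the free incomplete Tambara functors on one generator which are flat over the Burnside functor $\Omega$. For the second statement, Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CMQSV} proved a weak Hilbert basis theorem in their study of groups of prime order. Sun \cite{Sun} proved that free Tambara functors are levelwise finitely generated for Dedekind groups and in some further cases, and also obtained a weak Hilbert basis theorem.

In this article we answer both questions for all $G$, $T$ and $M$. Let $\ol T(K)$ be the quotient of $T(G/K)$ by the additive transfers from proper subgroups of $K$. If $K$ is a normal subgroup of prime index in $H\le G$, we say that $T$ is \emph{ramified} at $(K,H)$ when $1\in\ol T(K)$ is not a trace for the action of $H/K$. In section \ref{Section2} we prove the following strengthening of Nakaoka's theorem.

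\begin{thmmain}
Let $G$ be a finite group, $T$ a Tambara functor and $M$ a semi-Mackey functor. Put $Q=M(G/e)$.
\begin{enumerate}
\item[{\rm (i)}] The canonical morphism $T[M]\to T_Q$ is an isomorphism if and only if $M(G/H)\to Q^H$ is bijective for every $H$ with $\ol T(H)\ne0$.
\item[{\rm (ii)}] $T[M]$ is flat over $T$ if and only if it is projective over $T$, if and only if $M(G/H)\to M(G/K)^{H/K}$ is bijective whenever $T$ is ramified at $(K,H)$.
\item[{\rm (iii)}] $T[M]$ is module-Noetherian if and only if $T$ is module-Noetherian and the monoid $M(G/H)$ is finitely generated for every $H$ with $\ol T(H)\ne0$. The same holds with ``levelwise finitely generated over $k$'' in place of ``module-Noetherian'', for any ring homomorphism $k\to T(G/G)$.
\end{enumerate}
\end{thmmain}

Here $Q$ may be infinite. Part (i) is the exact form of Nakaoka's comparison with the Dress construction. Part (ii) shows that projectivity can hold in more cases than (i) accounts for. For $T=\Omega$, this happens precisely when $G$ is not solvable (Corollary \ref{CorSolvable}).

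The last section treats polynomial Tambara functors. Part (iii) gives a Hilbert basis theorem for every finite group (Corollary \ref{CorHilbert}). The proof of (ii) uses neither the multiplicative transfers of $T$ nor the transfers of $M$, so it also applies to the free incomplete Tambara functor $\Omega^{\OO}[x_{G/H}]$ attached to an indexing category $\OO$. Write $J\preceq L$ if $G/J\to G/L$ belongs to $\OO$, and let $L^{(\infty)}$ be the last term of the derived series of $L$.

\begin{thminc}
Let $G$ be a finite group, $H\le G$, and $\FF=\{L\le G\mid H\cap L\preceq L\}$. The Mackey functor $\Omega^{\OO}[x_{G/H}]$ is flat if and only if it is projective, if and only if the following three conditions hold.
\begin{enumerate}
\item[{\rm (a)}] $H$ is normal in $G$.
\item[{\rm (b)}] $J\preceq L\le H$ implies $J=L$.
\item[{\rm (c)}] $L^{(\infty)}\in\FF$ implies $L\in\FF$.
\end{enumerate}
It is free if and only if, in addition,
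\begin{enumerate}
\item[{\rm (d)}] $L\in\FF$ implies $LH\in\FF$.
\end{enumerate}
\end{thminc}

In \cite[Theorems A and B]{HMQ} it is shown that (a), (b) and $H\preceq G$ together imply freeness, that flatness implies (a) and (b), and that flatness implies $H\preceq G$ if $G/H$ is solvable. Example \ref{ExA5} shows that solvability cannot be dropped there, and that flatness does not imply freeness in general.

Several of our tools are borrowed. The passage from contravariant functors to Mackey functors is classical; see \cite{BoucRes}. Obstructing flatness by Brauer quotients (geometric fixed points) is the method of \cite{HMQ}. Our proof of projectivity combines the subquotients used by Th\'evenaz and Webb to describe simple Mackey functors \cite{TW} with Dress's relative projectivity \cite{Dress}. The integrality in Lemma \ref{LemIntegral} is not new; compare \cite[\S3]{SSW} and the argument of Evens \cite{Evens}.

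\bigskip

We follow the notation of \cite{N}. Thus $\Gs$ is the category of finite $G$-sets, $e$ is the trivial subgroup, and $\otimes_\Omega$ is the tensor (box) product of Mackey functors. A map $f$ induces a restriction $f^*$, an additive transfer $f_+$ and a multiplicative transfer $f_\bullet$, and $S^\mu$ is the multiplicative part of a Tambara functor $S$. All monoids, rings and Green functors are commutative with unit. A module over a Tambara functor means a module over its underlying Green functor. We put $W_G(K)=N_G(K)/K$. The stabilizer of a point $a$ in a group $L$ is $L_a$, and the free $k$-module on a set $Z$ is $k[Z]$. A point $a\in A^K$ of a $G$-set $A$ defines $\hat a\colon G/K\to A$, $gK\mapsto ga$.

\begin{dfn}
An \emph{additive contravariant functor} $F$ on $G$ is a contravariant functor from $\Gs$ to sets which takes finite coproducts to products. Equivalently, it is a presheaf on the category of transitive $G$-sets, and we form colimits in this presheaf category. The group $W_G(K)$ acts on $F(G/K)$. For $K\trianglelefteq H$, we say that $F$ \emph{has descent along} $(K,H)$ if the restriction $F(G/H)\to F(G/K)^{H/K}$ is bijective.

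For a possibly infinite $G$-set $Q$, put $\PP_Q(X)=\Map_G(X,Q)$. This is a semi-Mackey functor if $Q$ is a $G$-monoid, and a Green functor if $Q$ is a $G$-ring. There is a canonical morphism
\[ \rho\colon F\to\PP_{F(G/e)},\qquad \rho(m)(a)=\hat a^*m. \]
If $F$ is a semi-Mackey functor, then $\rho$ respects transfers by the Mackey condition.
\end{dfn}

\begin{fact}[\cite{Bouc}; see also \cite{HMQ}]\label{FactModule}
Let $T$ be a Green functor and $N$ a $T$-module. For $A\in\Gs$, put $N_A(X)=N(X\times A)$, regarded as a covariant functor of $A$ through the transfers. There are natural isomorphisms
\[ N\otimes_\Omega\Omega_A\cong N_A,\qquad \Hom_T(T_A,N)\cong N(A), \]
where $N(A)$ is contravariant in $A$ through the restrictions. A module is called \emph{free} if it is a direct sum of modules $T_A$, and \emph{flat} if tensoring with it over $T$ is exact. Free modules are projective, and projective modules are flat.
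\end{fact}

\begin{dfn}
The \emph{Brauer quotient} $\ol N(K)$ of a Mackey functor $N$ is the quotient of $N(G/K)$ by the images of the transfers from all $L<K$. Put $W=W_G(K)$. The \emph{Brauer morphism} is
\[ \beta\colon N(A)\to\Map_W(A^K,\ol N(K)),\qquad \beta(x)(a)=[\hat a^*x]. \]
It commutes with restrictions. For $f\colon A\to B$ and $b\in B^K$, the Mackey condition gives
\begin{equation}\label{EqBrauer}
\beta(f_+x)(b)=\sum_{a\in f^{-1}(b)^K}\beta(x)(a),
\end{equation}
since the non-trivial $K$-orbits in $f^{-1}(b)$ contribute proper transfers. Hence $\beta$ is a morphism of Mackey functors. If $T$ is a Green functor and $N$ a $T$-module, then $\ol T(K)$ is a $W$-ring, $\ol N(K)$ is a module over it with a semilinear $W$-action, and the Brauer morphisms respect products.
\end{dfn}

If all Brauer quotients of $N$ vanish, then $N=0$. Indeed, $\ol N(K)=N(G/K)$ for a minimal $K$ with $N(G/K)\ne0$.

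\begin{dfn}
A Tambara functor $T$ is \emph{levelwise finitely generated} over $k\to T(G/G)$ if each $T(G/H)$ is a finitely generated $k$-algebra. It is \emph{module-Noetherian} if the ring $T(G/G)$ is Noetherian and each $T(G/H)$ is a finitely generated module over it.
\end{dfn}

\begin{rem}
The term is taken from \cite{CW}. The condition is equivalent to the ascending chain condition on submodules of every $T_A$. It implies the chain condition because $T_A$ is then levelwise finite over $T(G/G)$. Conversely, each $T(G/G)$-submodule of $T_A(G/G)=T(A)$ is the value at $G/G$ of the submodule of $T_A$ which it generates. In particular, a module-Noetherian Tambara functor satisfies the ascending chain condition on ideals.
\end{rem}

For an additive contravariant functor $F$, let $\Omega[F](X)$ be the Grothendieck group, under disjoint union, of pairs $(B\to X,\,m)$ with $B\in\Gs$ and $m\in F(B)$. Pull-back and composition make $\Omega[F]$ a Mackey functor. For any Mackey functor $N$, put $N[F]=N\otimes_\Omega\Omega[F]$.

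\begin{fact}[{\cite[Theorem 2.5]{N}, building on \cite{NT}}]\label{FactN}
If $T$ is a Tambara functor and $M$ a semi-Mackey functor, then $T[M]$ is a $T$-Tambara functor. The functor $M\mapsto T[M]$ is left adjoint to $S\mapsto S^\mu$, and its unit $u\colon M\to T[M]^\mu$ sends $m\in M(X)$ to the image of $(\mathrm{id}_X,m)$. If $Q$ is a finite $G$-monoid, then $T[\PP_Q]$ is isomorphic to the Dress construction $T_Q$.
\end{fact}

\section{Structure of the generalized Dress construction}\label{Section2}

We first express $T[F]$ as a colimit of Dress constructions. The \emph{category of elements} of $F$ has as objects the pairs $(A,m)$ with $A$ transitive and $m\in F(A)$. A morphism $(A,m)\to(A',m')$ is a $G$-map $f\colon A\to A'$ with $f^*m'=m$.

\begin{prop}\label{PropColim}
Let $T$ be a Green functor, $N$ a $T$-module, and $F$ an additive contravariant functor.
\begin{enumerate}
\item $N\otimes_TT[F]\cong N[F]\cong\colim_{(A,m)}N_A$, naturally in $N$.
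\item $\Hom_T(T[F],N)$ is naturally the set of natural transformations $F\to N^*$.
\item For any $G$-set $Q$, the module $T[\PP_Q]$ is the direct sum of the $T_O$ over the orbits $O$ of $Q$. In particular it is free.
\item $\ol{T[F]}(H)\cong\ol T(H)[F(G/H)]$, naturally in $F$. If $T$ is a Tambara functor and $F$ a semi-Mackey functor, this is an isomorphism of rings with the monoid ring.
\end{enumerate}
\end{prop}

\begin{proof}
We have
\[ \Omega[F](X)=\bigoplus_{B\to X}\Z[F(B)/\mathrm{Aut}_X(B)], \]
where the sum is over the isomorphism classes of transitive $G$-sets over $X$. Thus $F\mapsto\Omega[F]$ preserves colimits and surjections. Moreover $\Omega[\PP_A]=\Omega_A$ for finite $A$, and $F=\colim_{(A,m)}\PP_A$ as for any presheaf. Now (1) and (2) follow from Fact \ref{FactModule}, and (3) follows from $\PP_Q=\coprod_O\PP_O$.

For (4), decompose $T_A(G/H)=\bigoplus_aT(G/H_a)$, where $a$ represents the $H$-orbits of $A$. A summand with $H_a\ne H$ consists of transfers from $T_A(G/H_a)$. In a summand with $H_a=H$, the proper transfers of $T_A$ are those of $T$. Hence $\ol{T_A}(H)\cong\ol T(H)[A^H]$, naturally in $A$. Brauer quotients commute with colimits, and $\colim_{(A,m)}A^H=F(G/H)$. This gives the isomorphism. The basis element $m\in F(G/H)$ is the class of $u(m)$, and $u$ is multiplicative, which proves the last assertion.
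\end{proof}

In view of (3) and Fact \ref{FactN}, we write $T_Q=T[\PP_Q]$ for infinite $Q$ as well.

\begin{dfn}
Let $K\trianglelefteq H\le G$ with $[H:K]$ prime. A Green functor $T$ is \emph{ramified} at $(K,H)$ if there is no $r\in\ol T(K)$ with $\sum_{g\in H/K}gr=1$.
\end{dfn}

\begin{ex}\label{ExRam}
Since $\ol\Omega(K)=\Z$ with the trivial action, $\Omega$ is ramified at every such pair. If $|G|$ is invertible in $T(G/G)$, then $T$ is ramified at no pair.
\end{ex}

Our main result is the following.

\begin{thm}\label{MainThm}
Let $G$ be a finite group, $T$ a Tambara functor and $M$ a semi-Mackey functor. Put $Q=M(G/e)$.
\begin{enumerate}
\item[{\rm (i)}] The canonical morphism $T[\rho]\colon T[M]\to T_Q$ is an isomorphism if and only if $M(G/H)\to Q^H$ is bijective for every $H$ with $\ol T(H)\ne0$.
\item[{\rm (ii)}] $T[M]$ is flat over $T$ if and only if it is projective over $T$, if and only if $M$ has descent along every pair at which $T$ is ramified.
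\item[{\rm (iii)}] $T[M]$ is module-Noetherian if and only if $T$ is module-Noetherian and the monoid $M(G/H)$ is finitely generated for every $H$ with $\ol T(H)\ne0$. The same holds with ``levelwise finitely generated over $k$'' in place of ``module-Noetherian'', for any ring homomorphism $k\to T(G/G)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm (i)}]
By Proposition \ref{PropColim} (4), the stated condition holds exactly when $T[\rho]$ is bijective on all Brauer quotients. So it is necessary. Suppose that it holds. The cokernel of $T[\rho]$ has zero Brauer quotients, so $T[\rho]$ is surjective. Since $T_Q$ is a free module, $T[\rho]$ splits. Its kernel therefore has zero Brauer quotients too, and vanishes.
\end{proof}

Part (ii) is a special case of Theorem \ref{ThmFlat}, and (iii) is proved in subsection \ref{SubFinite}.

\subsection{Wild subgroups}

Let a finite group $W$ act on a ring $R$. We call $P\le W$ \emph{wild} if $P$ is trivial, or if $P$ is a $p$-group for a prime $p$ and there is a prime ideal $\fp\subset R$ with
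\begin{equation}\label{EqWild}
p\in\fp,\qquad gr-r\in\fp\quad(g\in P,\ r\in R).
\end{equation}
Subgroups of wild subgroups are wild. Let $\Tr_P^W\colon R^P\to R^W$ be the relative trace. The next lemma is a form of the classical relation between traces and wild inertia.

\begin{lem}\label{LemWild}
\ 
\begin{enumerate}
\item There are $b_P\in R^P$, indexed by the wild subgroups, with $\sum_P\Tr_P^W(b_P)=1$.
\item If $W$ has prime order, then $1\notin\Tr_e^W(R)$ if and only if $W$ is wild.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that the ideal $\sum_P\Tr_P^W(R^P)$ of $R^W$ is proper. As $R$ is integral over $R^W$, this ideal is contained in a maximal ideal $\fp$ of $R$. Let $D\le W$ be the stabilizer of $\fp$, and let $I$ be the kernel of the action of $D$ on the field $R/\fp$. If this field has characteristic $p>0$, let $P$ be a Sylow $p$-subgroup of $I$. Otherwise let $P$ be trivial. Then $P$ is wild.

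By the linear independence of field automorphisms, there is $\alpha\in R/\fp$ with $\sum_{\sigma\in D/I}\sigma\alpha\ne0$. By the Chinese remainder theorem, $\alpha$ has a lift $a\in R$ lying in every conjugate of $\fp$ other than $\fp$. Put $b=\prod_{g\in P}ga\in R^P$. Then $b$ reduces to $\alpha^{|P|}$ modulo $\fp$, and $wb\in\fp$ for $w\notin D$. So $\Tr_P^W(b)$ reduces to
\[ [I:P]\sum_{\sigma\in D/I}(\sigma\alpha)^{|P|}=[I:P]\Bigl(\sum_{\sigma\in D/I}\sigma\alpha\Bigr)^{|P|}\ne0. \]
This contradicts $\Tr_P^W(b)\in\fp$.

(2) If $W$ is wild of order $p$, then $\Tr_e^W(r)\equiv pr\equiv0$ modulo $\fp$ for all $r$. If $W$ is not wild, apply (1).
\end{proof}

\begin{lem}\label{LemDescent}
Let $T$ be a Green functor, and suppose that $F$ has descent along every pair at which $T$ is ramified. If $H/K\le W_G(K)$ is wild for the action on $R=\ol T(K)$, then $F$ has descent along $(K,H)$.
\end{lem}

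\begin{proof}
We use induction on $[H:K]$, the case $H=K$ being trivial. Let $p$ and $\fp$ satisfy \eqref{EqWild} for $H/K$, and choose $K\le L\trianglelefteq H$ with $[H:L]=p$. Consider the ring homomorphism
\[ \theta\colon T(G/L)\to R/\fp,\qquad \theta(y)=\beta(y)(eL)\bmod\fp. \]
It is $H$-invariant by \eqref{EqWild}.

Let $y$ be the transfer of $x\in T(G/J)$, where $J<L$. By \eqref{EqBrauer}, $\theta(y)$ is the sum of the values of $\beta(x)$ on $(L/J)^K$, modulo $\fp$. If $K\not\le J$, this set is empty. If $K\le J$, it is a single $L/K$-orbit of size divisible by $p$, on which $\beta(x)$ is constant modulo $\fp$. In both cases $\theta(y)=0$. Thus $\theta$ factors through $\ol T(L)$.

Now $\theta(\sum_{g\in H/L}gy)=p\,\theta(y)=0$ for all $y\in\ol T(L)$, whereas $\theta(1)\ne0$. Hence $T$ is ramified at $(L,H)$. Using the inductive hypothesis for $L/K$, we find that restriction gives bijections
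\[ F(G/H)\cong F(G/L)^{H/L}\cong\bigl(F(G/K)^{L/K}\bigr)^{H/L}=F(G/K)^{H/K}.\qedhere \]
\end{proof}

\subsection{Flatness and projectivity}

Let $\Z F$ be the presheaf $A\mapsto\Z[F(A)]$ on transitive $G$-sets. For an additive contravariant functor $E$ with values in abelian groups, consider the Bredon cohomology
\[ H^i(F;E)=\operatorname{Ext}^i(\Z F,E), \]
computed in the abelian category of such functors. If $E$ is a Mackey functor, we use its contravariant part. For any $G$-set $Q$, the presheaf $\Z\PP_Q$ is a direct sum of representable ones, so
\begin{equation}\label{EqAcyclic}
H^i(\PP_Q;E)=0\qquad(i>0).
\end{equation}

\begin{rem}\label{RemShapiro}
Let $W$ be a finite group. Suppose that $\lambda\colon\Ws\to\Gs$ preserves transitive sets and has a right adjoint $\phi$ which preserves finite coproducts. Then, for $F$ on $G$ and $E$ on $W$,
\[ H^i(F;E\circ\phi)\cong H^i(F\circ\lambda;E). \]
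Indeed, the unit and counit of $\lambda\dashv\phi$ make $-\circ\lambda$ left adjoint to $-\circ\phi$ on additive contravariant functors. Both functors are exact, so the adjunction extends to Ext groups. Finally $(\Z F)\circ\lambda=\Z(F\circ\lambda)$.
\end{rem}

\begin{thm}\label{ThmFlat}
For a Green functor $T$ and an additive contravariant functor $F$ on $G$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $T[F]$ is a projective $T$-module.
\item[{\rm (2)}] $T[F]$ is a flat $T$-module.
\item[{\rm (3)}] $F$ has descent along every pair at which $T$ is ramified.
\item[{\rm (4)}] $H^i(F;N)=0$ for every $T$-module $N$ and every $i>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{PropColim} (2), we have $\Hom_T(T[F],-)=H^0(F;-)$, so (4) implies (1). Also (1) implies (2).

\medskip

\noindent(2)$\Rightarrow$(3).
Let $T$ be ramified at $(K,H)$, and put $C=H/K$ and $p=|C|$. By Lemma \ref{LemWild} (2), there is a prime ideal $\fp\subset\ol T(K)$ such that $k=\ol T(K)/\fp$ has characteristic $p$ and $C$ acts trivially on $k$. Put
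\[ N_2(A)=\Map(A^K,k)=k[A^K]. \]
This is a Green functor, with pointwise product and with transfers given by summation over fibers. The Brauer morphism modulo $\fp$ is a morphism of Green functors $T\to N_2$, whose image consists of $C$-invariant functions. Therefore $N_2$ is a $T$-module on which $C$ acts by $T$-module automorphisms.

Let $N_1$ be the module of $C$-coinvariants of $N_2$, so that $N_1(A)=k[A^K/C]$. The element $\sum_{g\in C}g$ induces a morphism $\nu\colon N_1\to N_2$. Put $N_0=\Ker\nu$. For any $C$-set $Z$, the map $\nu\colon k[Z/C]\to k[Z]$ kills the fixed points and sends the free orbits to linearly independent elements. So its kernel is $k[Z^C]$. In particular $N_0(A)=k[A^H]$.

Tensor the exact sequence $0\to N_0\to N_1\to N_2$ with the flat module $T[F]$, and evaluate at $G/G$. We have $\colim_{(A,m)}A^L=F(G/L)$ for $L=K,H$. Thus Proposition \ref{PropColim} (1) yields an exact sequence
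\[ 0\to k[F(G/H)]\to k[F(G/K)/C]\overset{\nu}{\longrightarrow}k[F(G/K)], \]
whose first map is induced by restriction. It follows that $k[F(G/H)]\to k[F(G/K)^C]$ is an isomorphism. As $k\ne0$, the functor $F$ has descent along $(K,H)$.

\medskip

\noindent(3)$\Rightarrow$(4).
We first treat modules which come from a single subgroup.

\begin{claim}\label{ClaimAcyclic}
Let $K\le G$, $W=W_G(K)$, $R=\ol T(K)$ and $\phi(A)=A^K$. If $E$ is a module over the Green functor $\PP_R$ on $W$, then $H^i(F;E\circ\phi)=0$ for $i>0$.
\end{claim}

\begin{proof}
The functor $\phi\colon\Gs\to\Ws$ has the left adjoint $\lambda(Z)=G\times_{N_G(K)}Z$. By Remark \ref{RemShapiro}, it suffices to show $H^i(F\circ\lambda;E)=0$.

Take $b_P\in R^P=\PP_R(W/P)$ as in Lemma \ref{LemWild} (1), and let $\pi\colon Z\times W/P\to Z$ be the projection. The maps $x\mapsto\pi^*x$ and $y\mapsto\pi_+(b_Py)$ define morphisms $E\to E_{W/P}\to E$. By Frobenius reciprocity, their composite is multiplication by $\Tr_P^W(b_P)$. So $E$ is a direct summand of $\bigoplus_PE_{W/P}$, where $P$ runs over the wild subgroups.

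Fix a wild subgroup $P$. The induction functor $\lambda'=W\times_P-$ is left adjoint to the restriction functor $\phi'$, and $E_{W/P}=E\circ\lambda'\circ\phi'$. Remark \ref{RemShapiro} gives
\[ H^i(F\circ\lambda;E_{W/P})\cong H^i(F\circ\lambda\circ\lambda';E\circ\lambda'). \]
For a subgroup $H/K$ of $P$, the value of $F\circ\lambda\circ\lambda'$ at $P/(H/K)$ is $F(G/H)$. Since $H/K$ is wild, Lemma \ref{LemDescent} identifies this with $F(G/K)^{H/K}$. In other words, $\rho$ is an isomorphism from $F\circ\lambda\circ\lambda'$ to the fixed point functor of the $P$-set $F(G/K)$. The right hand side therefore vanishes by \eqref{EqAcyclic}.
\end{proof}

We now prove (4) by induction on the number of subgroups $H$ with $N(G/H)\ne0$. Suppose $N\ne0$, and let $K$ be a minimal such subgroup. Use the notation of the claim, and put $V=N(G/K)=\ol N(K)$.

Then $\PP_V$ is a $\PP_R$-module on $W$. Let $E\subset\PP_V$ be the image of the transfer $(\PP_V)_{W/e}\to\PP_V$, which is a $\PP_R$-submodule. Since $\phi$ preserves coproducts and pull-backs, $E\circ\phi\subset\PP_V\circ\phi$ are modules over the Green functor $\PP_R\circ\phi$. They are thus $T$-modules through the Brauer morphism of $T$, and
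\[ \beta\colon N\to\PP_V\circ\phi \]
is $T$-linear.

For any $A$, the orbits of $G/K\times A$ are the $G/K_a$, where $a$ represents the $K$-orbits of $A$. By the minimality of $K$, we have $N(G/K\times A)=\Map(A^K,V)$. On the other hand $\phi(G/K\times A)=W\times A^K$, so $\PP_V(\phi(G/K\times A))=\Map(A^K,V)$ as well. Under these identifications $\beta$ is the identity. As $\beta$ commutes with the transfer along $G/K\times A\to A$, the image of $\beta$ contains $E\circ\phi$.

Put $N'=\beta^{-1}(E\circ\phi)$. We obtain submodules
\[ \Ker\beta\subset N'\subset N,\qquad N'/\Ker\beta\cong E\circ\phi. \]
At $G/K$, the map $\beta$ is bijective, and $E(W)=\PP_V(W)$ because $W\times W\to W$ has a section. Hence $\Ker\beta$ and $N/N'$ vanish at $G/K$. They also vanish wherever $N$ does, so the inductive hypothesis applies to them. Claim \ref{ClaimAcyclic} applies to $E\circ\phi$. The long exact sequences now give $H^i(F;N)=0$ for $i>0$.
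\end{proof}

\subsection{Finite generation}\label{SubFinite}

We include a proof of the following known lemma (compare \cite[\S3]{SSW}). It uses the Dress construction for the infinite monoid $\N$.

\begin{lem}\label{LemIntegral}
Let $S$ be a Tambara functor, and $f\colon X\to Y$ a map of transitive $G$-sets. Then $f^*\colon S(Y)\to S(X)$ is an integral ring homomorphism.
\end{lem}

\begin{proof}
Let $G$ act trivially on the additive monoid $\N$. Let $t\in S_\N(G/G)$ be the image of $1\in\N$ under $u$, and denote its restrictions by the same letter. By Proposition \ref{PropColim} (3), $S_\N(Z)$ is the polynomial ring $S(Z)[t]$ for each $Z$, and restrictions and additive transfers act on the coefficients. If every fiber of a map $h$ has $j$ elements, then $h_\bullet(t)=t^j$, because $u$ is a morphism of semi-Mackey functors.

Let $d$ be the size of the fibers of $f$. For $x\in S(X)$, put
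\[ \chi=f_\bullet(t-x)\in S(Y)[t]. \]
We apply the distributive law to $X\amalg X\to X\to Y$. The exponential $G$-set is $\coprod_{j=0}^d\Pi_j$, where $\Pi_j$ consists of the pairs $(y,U)$ with $U\subset f^{-1}(y)$ and $|U|=j$. If $\pi_j\colon\Pi_j\to Y$ is the projection, we obtain
\[ \chi=\sum_{j=0}^d(\pi_j)_+(z_j)\,t^j. \]
Here $z_j\in S(\Pi_j)$ is the multiplicative transfer of the restriction of $-x$ from the $G$-set $\{(y,U,v)\mid v\in f^{-1}(y)\setminus U\}$. Since $\pi_d$ is bijective and $z_d=1$, the polynomial $\chi$ is monic.

The diagonal is a component of $X\times_YX$. So the Mackey condition for $f_\bullet$ shows that $t-x$ divides $f^*\chi$ in $S(X)[t]$. Thus $x$ is a root of $f^*\chi$.
\end{proof}

\begin{prop}\label{PropFinite}
Let $S$ be a Tambara functor and $k\to S(G/G)$ a ring homomorphism. If every $\ol S(H)$ is a finitely generated $k$-algebra, then $S$ is levelwise finitely generated over $k$, and every $S(G/H)$ is a finitely generated $S(G/G)$-module.
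\end{prop}

\begin{proof}
We show by induction on $|H|$ that $S(G/H)$ is a finitely generated $k$-algebra. For each $L<H$, choose finitely many generators of the $k$-algebra $S(G/L)$. By Lemma \ref{LemIntegral}, each of them is a root of a monic polynomial over $S(G/H)$. Let $B\subset S(G/H)$ be the $k$-subalgebra generated by the coefficients of these finitely many polynomials, together with lifts of finitely many generators of $\ol S(H)$.

Each $S(G/L)$ is then a finitely generated $B$-module, and its additive transfer to $S(G/H)$ is $B$-linear by Frobenius reciprocity. Since $B$ maps onto $\ol S(H)$, the ring $S(G/H)$ is the sum of $B$ and the images of these transfers. It is therefore a finitely generated $B$-module, and so a finitely generated $k$-algebra.

Finally, $S(G/H)$ is integral and of finite type over $S(G/G)$, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} {\rm (iii)}]
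Suppose that $M(G/H)$ is finitely generated whenever $\ol T(H)\ne0$. If $T$ is levelwise finitely generated over $k$, then each
\[ \ol{T[M]}(H)\cong\ol T(H)[M(G/H)] \]
is a finitely generated $k$-algebra. By Proposition \ref{PropFinite}, $T[M]$ is levelwise finitely generated over $k$. If $T$ is module-Noetherian, we apply this with $k=T(G/G)$. Then $T[M](G/G)$ is Noetherian by the ordinary Hilbert basis theorem, and the other values are finite over it by Proposition \ref{PropFinite}.

Conversely, the morphism $M\to0$ induces a levelwise surjection $T[M]\to T$, so $T$ inherits either property from $T[M]$. Suppose $\ol T(H)\ne0$. If $\ol T(H)[M(G/H)]$ is a finitely generated $k$-algebra, then the finitely many elements of $M(G/H)$ which occur in a finite set of generators generate the monoid. If it is a Noetherian ring, we use the theorem that a Noetherian monoid ring over a non-zero ring has a finitely generated monoid \cite[Theorem 7.7]{Gilmer}.
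\end{proof}

\section{Some remarks on solvable groups}

For $T=\Omega$, the difference between (i) and (ii) of Theorem \ref{MainThm} detects solvability. This may be compared with Dress's characterization of solvable groups by the idempotents of the Burnside ring \cite{DressSolv}.

\begin{rem}\label{RemSolvable}
Suppose that $\Omega[F]$ is flat. By Theorem \ref{ThmFlat} and Example \ref{ExRam}, $F$ has descent along all normal inclusions of prime index. By induction along a composition series, $F(G/L)\to F(G/e)^L$ is then bijective for every solvable $L\le G$.
\end{rem}

\begin{cor}\label{CorSolvable}
The following are equivalent for a finite group $G$.
\begin{enumerate}
\item $G$ is solvable.
\item Whenever $\Omega[M]$ is flat, it is isomorphic to $\Omega_Q$ for a $G$-monoid $Q$.
\item Whenever $\Omega[M]$ is flat, it is free.
\end{enumerate}
\end{cor}

\begin{proof}
Remark \ref{RemSolvable} gives (1)$\Rightarrow$(2), and Proposition \ref{PropColim} (3) gives (2)$\Rightarrow$(3).

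Suppose that $G$ is not solvable, and choose a perfect subgroup $P\ne e$. Consider the Mackey functor $M(A)=\Map_{W_G(P)}(A^P,\Z)$. Let $\Sigma(L)$ be the set of $G$-conjugates of $P$ contained in $L$. Through $gL\mapsto g^{-1}Pg$, the group $M(G/L)$ is identified with the group of $L$-invariant functions $\Sigma(L)\to\Z$, compatibly with restriction and conjugation.

If $K\trianglelefteq L$ has prime index, then $\Sigma(K)=\Sigma(L)$, because $P$ is perfect. So $M$ has descent along $(K,L)$, and $\Omega[M]$ is projective by Theorem \ref{MainThm}. If it were free, it would be isomorphic to $\Omega_Y$ for a $G$-set $Y$. Comparing the ranks of the Brauer quotients, we would get $|Y|=|M(G/e)|=1$, while $|Y^G|=|M(G/G)|$ is infinite. This is impossible.
\end{proof}

\section{Polynomial Tambara functors}

\subsection{The Hilbert basis theorem and flatness}

For $A\in\Gs$, let $\fA_A(X)$ be the monoid of isomorphism classes of finite $G$-sets over $X\times A$. The semi-Mackey functor $\fA_A$ represents evaluation at $A$. By Fact \ref{FactN}, $T[\fA_A]$ represents $S\mapsto S(A)$ on $T$-Tambara functors. It is thus the polynomial Tambara functor $T_{[A]}$ of \cite[\S4]{N}, and $T_{[G/G]}$ is the functor denoted there by $T[\mathbf X]$. A $T$-Tambara functor is \emph{finitely generated} if it is a quotient of some $T_{[A]}$.

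The monoid $\fA_A(G/L)$ consists of the classes of finite $L$-sets over $A$. It is free on the finite set of $L$-conjugacy classes of pairs $(J,a)$ with $a\in A$ and $J\le L_a$.

\begin{cor}\label{CorHilbert}
Let $G$ be any finite group, and $S$ a finitely generated $T$-Tambara functor. If $T$ is module-Noetherian, so is $S$. If $T$ is levelwise finitely generated over $k$, so is $S$. In particular, $\Omega_{[A]}$ is levelwise finitely generated over $\Z$ for every $A\in\Gs$.
\end{cor}

\begin{proof}
Both properties hold for $T_{[A]}$ by Theorem \ref{MainThm} (iii), and they pass to quotients.
\end{proof}

We make no assertion when $T$ is only assumed to satisfy the ascending chain condition on ideals.

\begin{cor}
$T_{[A]}$ is flat over $T$ if and only if $L_a\le K$ for every $a\in A$ and every pair $(K,L)$ at which $T$ is ramified. In particular, $T[\mathbf X]$ is flat over $T$ if and only if $T$ is ramified at no pair.
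\end{cor}

\begin{proof}
Let $K\trianglelefteq L$ have prime index $p$. By Theorem \ref{MainThm} (ii), it suffices to show that $\fA_A$ has descent along $(K,L)$ exactly when all $L_a$ lie in $K$.

Suppose that they do. Then $L/K$ acts freely on $K\backslash A$, and hence on the basis of $\fA_A(G/K)$. The orbits of this action form the basis of $\fA_A(G/L)$, and restriction sends an orbit to the sum of its members. This gives descent.

Suppose that $L_a\not\le K$. Then $L/L_a$ is a transitive $K$-set, and each of the $p$ orbits of $K$ on $L/K_a$ maps bijectively onto it. So $L/K_a$ and the disjoint union of $p$ copies of $L/L_a$ are non-isomorphic $L$-sets over $A$ with isomorphic restrictions to $K$. Thus descent fails.
\end{proof}

\subsection{Incomplete polynomial Tambara functors}

We recall the setting of \cite{BH} and \cite{HMQ}.

\begin{fact}[\cite{BH}, \cite{Rubin}]
An \emph{indexing category} is a wide, pull-back stable, finite coproduct complete subcategory $\OO\subset\Gs$. Indexing categories correspond bijectively to the conjugation invariant partial orders $\preceq$ on subgroups, contained in the inclusion order, such that
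\begin{equation}\label{EqTransfer}
J\preceq L\ \text{ and }\ L'\le L\quad\Longrightarrow\quad J\cap L'\preceq L'.
\end{equation}
A map $f$ lies in $\OO$ if and only if $G_x\preceq G_{f(x)}$ for all $x$.

The free $\OO$-Tambara functor $\Omega^{\OO}[x_A]$ has as its value at $X$ the Grothendieck group of diagrams $A\leftarrow D\to B\to X$ with $D\to B$ in $\OO$. Its restrictions are given by pull-back, and its additive transfers by composition.
\end{fact}

Let $F_A(B)$ be the set of isomorphism classes of diagrams $A\leftarrow D\to B$ with $D\to B$ in $\OO$. Comparing the definitions, we see that
\[ \Omega^{\OO}[x_A]\cong\Omega[F_A] \]
as Mackey functors. The set $F_A(G/L)$ consists of the classes of finite $L$-sets $D$ over $A$ such that $L_d\preceq L$ for all $d\in D$. Counting the points in each fiber identifies $F_A(G/e)$ with the free commutative monoid $\N[A]$.

\begin{thm}\label{ThmIncomplete}
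Let $G$ be a finite group, $H\le G$, and $\FF=\{L\le G\mid H\cap L\preceq L\}$. The Mackey functor $\Omega^{\OO}[x_{G/H}]$ is flat if and only if it is projective, if and only if the following three conditions hold.
\begin{enumerate}
\item[{\rm (a)}] $H$ is normal in $G$.
\item[{\rm (b)}] $J\preceq L\le H$ implies $J=L$.
\item[{\rm (c)}] $L^{(\infty)}\in\FF$ implies $L\in\FF$.
\end{enumerate}
It is free if and only if, in addition,
\begin{enumerate}
\item[{\rm (d)}] $L\in\FF$ implies $LH\in\FF$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A=G/H$ and $F=F_A$. By Theorem \ref{ThmFlat}, flatness and projectivity of $\Omega[F]$ are both equivalent to descent along all normal inclusions of prime index.

\medskip

\noindent\emph{Necessity of {\rm (a)} and {\rm (b)}.}
This is contained in \cite[Theorem B]{HMQ}, but it also follows quickly from Remark \ref{RemSolvable}. Suppose that $\Omega[F]$ is flat. Let $g\in H$ and $L=\langle g\rangle$, so that $F(G/L)\to\N[A]^L$ is bijective.

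If $J\preceq L$, then $L/J$ and the trivial $L$-set with $[L:J]$ points, both mapped to the fixed point $eH\in A$, have the same image in $\N[A]$. Injectivity gives $J=L$. For any $a\in A$, surjectivity shows that the sum of the points of the orbit $La$ comes from an $L$-set $D$ in $F(G/L)$. This $D$ maps bijectively onto $La$, so $L_a\preceq L$, and hence $L_a=L$. Thus $H$ acts trivially on $A$, which is (a).

If $J\preceq L'\le H$ and $g\in L'$, then $J\cap\langle g\rangle\preceq\langle g\rangle$ by \eqref{EqTransfer}. So $g\in J$ by the above. This is (b).

\medskip

\noindent\emph{Flatness.}
From now on assume (a) and (b). By \eqref{EqTransfer}, the set $\FF$ is closed under taking subgroups, and it is closed under conjugation.

Suppose that $J\preceq L$ and that $J$ fixes a point of $A$. Then $J\le H$, so $J\preceq H\cap L$ by \eqref{EqTransfer}, and $J=H\cap L$ by (b). Hence the transitive $L$-sets in $F(G/L)$ are the $L$-orbits of $A$ if $L\in\FF$, and there are none otherwise. That is, $\rho$ identifies $F$ with the subfunctor of $\PP_{\N[A]}$ given by
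\begin{equation}\label{EqF}
F(G/L)=\begin{cases}\N[A]^L&(L\in\FF),\\ \{0\}&(L\notin\FF).\end{cases}
\end{equation}
The set $\N[A]^L$ is always infinite. So descent along $K\trianglelefteq L$ fails exactly when $K\in\FF$ and $L\notin\FF$.

Thus $\Omega[F]$ is flat if and only if $\FF$ is closed under normal extensions of prime index. This is equivalent to (c), because $L$ is reached from $L^{(\infty)}$ by a chain of such extensions, and every normal subgroup of prime index in $L$ contains $L^{(\infty)}$.

\medskip

\noindent\emph{Necessity of {\rm (d)}.}
Suppose $\Omega[F]\cong\Omega_Y$ for a $G$-set $Y$. Evaluation at $G/e$ gives an isomorphism of $G$-modules $\Z[Y]\cong\Z[F(G/e)]$. Hence $H$ acts trivially on $Y$, and $Y^L=Y^{LH}$ for all $L$. By Proposition \ref{PropColim} (4), we get $|F(G/L)|=|F(G/LH)|$. Now (d) follows from \eqref{EqF}.

\medskip

\noindent\emph{Freeness.}
Assume (a)--(d). Removing the element $0$ from \eqref{EqF} gives a decomposition $F=\PP_{\{0\}}\amalg F'$ of presheaves on transitive $G$-sets. So $\Omega[F]=\Omega\oplus\Omega[F']$, and $\Omega[F']$ is projective.

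Let $Y$ be the countable $G$-set of non-zero elements of $\N[A]$ whose stabilizers lie in $\FF$. All these stabilizers contain $H$. Conversely, if $H\le L\in\FF$, then every positive multiple of $\sum_{a\in L/H}a$ has stabilizer $L$. So $Y$ has infinitely many orbits of each type $G/L$ with $H\le L\in\FF$, and no other orbits. In particular, the free Mackey functor $\Omega_Y$ is isomorphic to the direct sum of countably many copies of itself.

Since $\FF$ is closed under subgroups, $\PP_Y$ is a summand of the presheaf $F'$. Thus $\Omega_Y$ is a direct summand of $\Omega[F']$, and it follows that $\Omega[F']\cong\Omega[F']\oplus\Omega_Y$.

On the other hand, by (d) and \eqref{EqF}, every element of $F'(G/L)$ is the restriction of an element of $F'(G/LH)$, and $LH\in\FF$ if such an element exists. As $F'$ has only countably many elements, there is a surjection $\PP_Y\to F'$. Hence the projective Mackey functor $\Omega[F']$ is a direct summand of $\Omega_Y$. The Eilenberg swindle gives $\Omega_Y\cong\Omega[F']\oplus\Omega_Y$. Therefore $\Omega[F']\cong\Omega_Y$, and $\Omega[F]$ is free.
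\end{proof}

If $G/H$ is solvable, then $G^{(\infty)}\le H$ lies in $\FF$. In this case (c) is equivalent to $H\preceq G$ and implies (d), and we recover the classification in \cite{HMQ}. In general there are further possibilities.

\begin{ex}\label{ExA5}
Let $G$ be perfect and $H$ a proper normal subgroup. For $J\le L$, declare $J\preceq L$ if $J=L$, or if $L\ne G$ and $H\cap L\le J$. This is a conjugation invariant partial order satisfying \eqref{EqTransfer}. Conditions (a) and (b) hold, and $\FF$ consists of all proper subgroups. Since $G$ is perfect, (c) holds too. So $\Omega^{\OO}[x_{G/H}]$ is projective, although $G/H\to G/G$ does not belong to $\OO$.
\begin{enumerate}
\item If $G=A_5$ and $H=e$, then (d) holds, and $\Omega^{\OO}[x_{G/e}]$ is free.
\item If $G=A_5\times A_5$ and $H=A_5\times e$, then (d) fails for $L=e\times A_5$. Thus $\Omega^{\OO}[x_{G/H}]$ is projective but not free.
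\end{enumerate}
\end{ex}

\end{document}
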